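\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corintro}[theoremintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gkd}{\mathrm{GKdim}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Weak Arthur packets are potentially weakly spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Okada characterized the weak Arthur packets of split symplectic and odd orthogonal $p$-adic groups, at quasi-basic infinitesimal characters, by a ramification condition. They asked what happens at other infinitesimal characters.

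We answer this for all split symplectic and special orthogonal groups, with $p$ large. At every unramified infinitesimal character of Arthur type, the weak packet is the union of the Arthur packets that satisfy the ramification condition after unramified quadratic base change. We determine exactly when the base change can be omitted. No comparison of enhanced Langlands parameterizations is assumed.

The main step holds for all $p$. A count of parahoric-fixed vectors is shown to be multiplicative under endoscopic transfer. This gives product formulas for its value on every anti-tempered representation and on every Arthur packet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weak Arthur packet is the set of irreducible representations of least Gelfand--Kirillov dimension with a given infinitesimal character. Following the Archimedean model of \cite{BV}, Ciubotaru, Mason-Brown and Okada \cite{CMO1} considered these sets for $p$-adic groups, at the real infinitesimal characters attached to unipotent classes of the dual group. They conjectured that such sets are unions of Arthur packets. For split classical groups and large $p$ this is now known \cite{LL,GO,HLL}.

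Gurevich and Okada \cite[Theorem 1]{GO} found that ramification decides which Arthur packets occur in the union. They are the packets with an anti-tempered member that has, after a prescribed quadratic twist, a vector fixed by a maximal compact subgroup. That theorem covers $\Sp_{2n}$ and $\SO_{2n+1}$, at the characters just mentioned and their central twists. For $\Sp_{2n}$ it assumes that the parameterizations of Kazhdan--Lusztig and of Arthur agree. The authors ask whether a similar description exists for other infinitesimal characters.

We answer this question (Theorem \ref{T1} and Corollary \ref{C5}), include the even orthogonal groups, and remove the assumption.

Let $F/\mathbb{Q}_p$ be a finite extension with residue field of size $q$. Let $G$ be one of the split groups $\Sp_{2n}(F)$, $\SO_{2n+1}(F)$, $\SO_{2n}(F)$. Parameters are viewed as representations through the standard representation of $G^\vee$, of dimension $N$. For $\SO_{2n}$, representations and parameters are taken up to conjugation by the full orthogonal group. As in \cite{GO}, Arthur's local theory \cite{Ar,AGIKMS} is taken as established.

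We call $p$ \emph{large} if the description of depth zero wavefront sets in \cite{BM2,Ok}, recalled in Section \ref{S:wf}, applies to $G$. This is the hypothesis behind the formula of \cite{CMO2}, which is used in \cite{GO} for $p>6n$. We keep it, but only for statements about Gelfand--Kirillov dimension.

\subsection{Which infinitesimal characters?}

For $z\in\mathbb{C}^\times$, let $z[a]$ be the representation of $W_F\times\SL_2(\mathbb{C})$ on which inertia acts trivially, Frobenius acts by $z$, and $\SL_2(\mathbb{C})$ acts irreducibly in dimension $a$. Put $z[0]=0$. Define $z[a,b]$ likewise on $W_F\times \SL_2(\mathbb{C})\times\SL_2(\mathbb{C})$, with $b$ referring to Arthur's $\SL_2$. A parameter is \emph{unipotent} if it is trivial on inertia.

We write $\pi^t$ for the Aubert dual of $\pi$, and $\psi^t$ for the $A$-parameter $\psi$ with its two copies of $\SL_2$ exchanged. The $L$-parameter of $\psi$ is $\phi_\psi$. The Jordan type of the monodromy of an $L$-parameter $\phi$ is the partition $\lambda(\phi)$, and $\lambda(\pi)=\lambda(\phi)$ for $\pi\in\Pi_\phi$.

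Let $\chi$ be \emph{unramified of Arthur type}, that is, the infinitesimal character of a unipotent $A$-parameter. It is then the infinitesimal character of a unique tempered parameter
\begin{equation}\label{E:phi}
\phi=\sum_{|z|=1}\ \sum_{a\in\lambda^z}z[a],
\end{equation}
where the $\lambda^z=\lambda^{1/z}$ are partitions. Put $\lambda^\pm=\lambda^{\pm1}$ and $\lambda_\chi=\lambda(\phi)$. The \emph{weak Arthur packet} is
\[
\Pi^w_\chi=\{\pi\in\Irr_\chi(G):\ \gkd(\pi)\text{ is minimal in }\Irr_\chi(G)\}.
\]
The \emph{quasi-basic} characters treated in \cite{GO} are those with $\lambda_\chi=\lambda^+$ or $\lambda_\chi=\lambda^-$.

\subsection{The Arthur-closure after base change}

Let $K_0,\dots,K_n$ be the standard maximal compact subgroups of $G$. Let $\Gamma$ be the Siegel parahoric subgroup, with reductive quotient $\GL_n(\mathbb{F}_q)$. Put $G^+=\mathrm{O}_{2n}(F)$ for even orthogonal $G$, and $G^+=G$ otherwise. Write $\pi^+=\ind_G^{G^+}\pi$.

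\begin{definition}
For a representation $\pi$ of finite length, set
\[
\w(\pi)=\begin{cases}\sum_{i=0}^n\dim\pi^{K_i}& G\text{ symplectic},\\ \dim(\pi^+)^{\Gamma}& G\text{ orthogonal}.\end{cases}
\]
We call $\pi$ \emph{nearly spherical} if $\w(\pi)\neq0$. An $A$-parameter $\psi$ is \emph{nearly spherical} if $\Pi_\psi$ has an anti-tempered nearly spherical member.
\end{definition}

For symplectic groups this is the weak sphericity of \cite{GO}. For orthogonal groups it is a twist-invariant form of it. Indeed, if $\lambda^+$ is empty, then $\w(\pi)=\sum_i\dim\pi^{K_i}$ on $\Irr_\chi(G)$ (Proposition \ref{P:sq}). If $\lambda^-$ is empty, the same holds after twisting by the unramified spinor character. So at quasi-basic characters our condition is exactly the one in \cite[Theorem 1]{GO}.

Call a positive integer \emph{good} if it is even and $G=\SO_{2n+1}(F)$, or if it is odd and $G$ is one of the other groups. A \emph{move} is a pair $(z,c)$ with $z=\pm1$, $c\geq1$ and $c+1$ good. A set $J$ of moves is \emph{available} if
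\[
\phi=\phi^J+\sum_{(z,c)\in J}\bigl(z[c-1]+z[c+1]\bigr)
\]
for some parameter $\phi^J$. For a partition $\lambda$, let $C_k(\lambda)=\sum_i\min(\lambda_i,k)$ be the number of boxes in its first $k$ columns. We say that $\chi$ is \emph{balanced} if, for every available move $(z,c)$, the number $C_c(\lambda^{-z})$ is even and $(-z,c)$ is not available. This holds whenever $\lambda^+$ or $\lambda^-$ has no good part.

\begin{theoremintro}\label{T1}
Let $p$ be large and let $\chi$ be unramified of Arthur type. Let $E/F$ be a finite extension of even residue degree, such as the unramified quadratic one. Write $\psi_E$ for the restriction of $\psi$ to $E$.
\begin{enumerate}
\item An $A$-parameter $\psi$ with infinitesimal character $\chi$ satisfies $\Pi_\psi\subseteq\Pi^w_\chi$ if and only if $\psi_E$ is nearly spherical.
\item $\Pi^w_\chi$ is the union of the packets $\Pi_\psi$ with $\chi_\psi=\chi$ and $\psi_E$ nearly spherical.
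\item Each of the statements (1) and (2) holds with $F$ in place of $E$ if and only if $\chi$ is balanced.
\end{enumerate}
\end{theoremintro}

Quasi-basic characters are balanced, so part (3) contains \cite[Theorem 1]{GO}.

The restriction to unramified $\chi$ cannot simply be dropped. Take the parameter of $\SO_5(F)$ given by the sum of two inequivalent irreducible symplectic representations of $W_F$. Then $\Irr_\chi(G)$ is one packet with two members, exactly one of which is generic. The set of minimizers therefore contains no Arthur packet. The characterization does survive at all characters if one measures whole packets. Below, $d$ is the Barbasch--Vogan duality, and $\lambda_\chi$ is again the partition of the tempered parameter with infinitesimal character $\chi$.

\begin{corintro}\label{C5}
Let $\psi$ be any $A$-parameter of $G$, and put $\chi=\chi_\psi$. Choose a finite extension $E/F$ such that $\psi_E$ is unipotent and its Frobenius has no eigenvalue $-1$. The following are equivalent.
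\begin{enumerate}
\item $\psi_E$ is nearly spherical.
\item $d(\lambda(\pi^t))=d(\lambda_\chi)$ for all $\pi\in\Pi_\psi$.
\end{enumerate}
If $p>6n+3$, they hold if and only if $\max_{\pi\in\Pi_\psi}\gkd(\pi)$ is minimal among the Arthur packets with infinitesimal character $\chi$.
\end{corintro}

Condition (2) says that $\Pi_\psi$ lies in the parameter-theoretic weak packet of Liu and Lo \cite{LL}. For that notion, no hypothesis on $p$ or $\chi$ remains.

\subsection{Constituents of weak Arthur packets}

For an available set $J$, put
\[
\psi_J=(\phi^J)^t+\sum_{(z,c)\in J}z[2,c],\qquad
\phi_J=\phi_{\psi_J^t}=\phi^J+\sum_{(z,c)\in J}\bigl(zq^{1/2}[c]+zq^{-1/2}[c]\bigr).
\]
Two families of available sets will be compared:
\begin{align*}
\J^w&=\{J:\ \text{the }c\text{ are distinct, and }C_c(\lambda_\chi)\text{ is even, for }(z,c)\in J\},\\
\J^s&=\{J:\ C_c(\lambda^z)\text{ is even for all }(z,c)\in J\}.
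\end{align*}

\begin{theoremintro}\label{T2}
For large $p$,
\[
(\Pi^w_\chi)^t=\bigsqcup_{J\in\J^w}\Pi_{\phi_J},\qquad \Pi^w_\chi=\bigcup_{J\in\J^w}\Pi_{\psi_J},
\]
and no other Arthur packet lies in $\Pi^w_\chi$.
\end{theoremintro}

The quasi-basic case for $\Sp_{2n}$ and $\SO_{2n+1}$ is \cite[Theorem 2]{GO}. The parameter-theoretic weak packet is known to be a union of Arthur packets \cite{LL,HLL}. What we have to add is that it equals $\Pi^w_\chi$ for non-real $\chi$.

\subsection{Nearly spherical constituents of Arthur packets}

Let $a=(a_1\geq\dots\geq a_\ell)$ be a list of good integers. If good integers are even, put $a_{\ell+1}=0$ and call $i\in\{1,\dots,\ell\}$ \emph{free} when $i$ is even. If they are odd, put $a_{\ell+1}=-1$ and call $i$ \emph{free} when $i\equiv\ell\pmod 2$.

For $\epsilon\in\{\pm1\}^\ell$, put $\epsilon_{\ell+1}=1$ and $t_i=\epsilon_i\epsilon_{i+1}$. Call $\epsilon$ \emph{canonical} if $\prod_i\epsilon_i=1$ and $t_i=1$ for all non-free $i$. Set
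\[
u(a,\epsilon)=\prod_{i\text{ free}}\frac{(a_i+1)+t_i(a_{i+1}+1)}{2}
\]
for canonical $\epsilon$, and $u(a,\epsilon)=0$ otherwise. Let $v(a)$ be the product $\prod_{i\text{ free}}(a_i+1)$, divided by $2$ when $\ell$ and the $a_i$ are odd.

For $\phi$ as in \eqref{E:phi}, let $a^\pm$ be the list of good parts of $\lambda^\pm$. The remaining summands of $\phi$ have the form $\sum_j(z_j[b_j]+z_j^{-1}[b_j])$. Put
\[
b_\phi=\prod_j(b_j+1),\qquad v(\phi)=b_\phi\,v(a^+)\,v(a^-).
\]
A sign vector $\epsilon=(\epsilon^+,\epsilon^-)$ on the two lists is \emph{admissible} if equal entries of a list have equal signs and the product of all signs is $1$. Given a Whittaker datum, Arthur labels the members $\pi(\phi,\epsilon)$ of $\Pi_\phi$ by admissible vectors. Each member has $o_\phi$ labels. Here $o_\phi=2$, with labels $\pm\epsilon$, if $G$ is even orthogonal and the lists are not both empty, and $o_\phi=1$ otherwise. Put $\delta(\phi,\epsilon)=\pi(\phi,\epsilon)^t$.

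\begin{theoremintro}\label{T3}
Let $p$ be arbitrary.
\begin{enumerate}
\item For tempered unipotent $\phi$ and admissible $\epsilon$,
\[
\w(\delta(\phi,\epsilon))=o_\phi\, b_\phi\, u(a^+,\epsilon^+)\,u(a^-,\epsilon^-).
\]
Thus $\delta(\phi,\epsilon)$ is nearly spherical if and only if $\epsilon^+$ and $\epsilon^-$ are canonical.
\item An arbitrary Arthur packet $\Pi_\psi$ has a nearly spherical member if and only if $\psi$ is unipotent and $a\leq2$ for all its summands $z[a,b]$. In that case
\[
\sum_{\pi\in\Pi_\psi}\w(\pi)=v(\phi^\flat),
\]
where $\phi^\flat$ is the sum of the $z[b]$ over the summands $z[1,b]$ of $\psi$.
\end{enumerate}
\end{theoremintro}

In the setting of \cite{GO}, the admissible canonical vectors are the characters of Lusztig's canonical quotient. Part (1) thus refines the non-vanishing criterion \cite[Theorem 3]{GO} to an exact dimension.

Say that $\epsilon$ \emph{jumps} at an available move $(z,c)$ if its signs on $z[c+1]$ and $z[c-1]$ differ. The sign of $z[0]$ is $1$.

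\begin{theoremintro}\label{T4}
Let $p$ be arbitrary. For an $A$-parameter $\psi$ with infinitesimal character $\chi$, the following are equivalent.
\begin{enumerate}
\item $\psi$ is nearly spherical.
\item $\psi=\psi_J$ for some $J\in\J^s$.
\item $\Pi_\psi$ has nearly spherical members, and all of them are anti-tempered.
\end{enumerate}
These members are then the nearly spherical $\delta(\phi,\epsilon)$ for which $\epsilon$ jumps at every move of $J$.
\end{theoremintro}

\subsection{Example: base change is needed}

Take $G=\Sp_4(F)$, $\lambda^+=(1)$ and $\lambda^-=(3,1)$. The only available move is $(-1,2)$. We have $C_2(\lambda_\chi)=4$ and $C_2(\lambda^-)=3$. So the weak packet has five members, and it contains the Saito--Kurokawa packet of $\psi=1[1,1]+(-1)[2,2]$. But the only nearly spherical parameter is the anti-tempered one, whose packet has four members. Over $E$ we have $\lambda^+=(3,1,1)$, and $\psi_E$ is nearly spherical.

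The opposite failure occurs for $\Sp_8(F)$ with $\lambda^+=(3,1,1)$ and $\lambda^-=(3,1)$. Here $C_2(\lambda^+)=4$ and $C_2(\lambda_\chi)=7$. The move $(1,2)$ gives a nearly spherical parameter whose packet is not contained in $\Pi^w_\chi$.

\subsection{Methods}

Section \ref{S:spr} deforms Hecke algebra modules to representations of Weyl groups, as is done in \cite{GO}. The Weyl group types that matter for $\w$ were identified there, with credit to Ciubotaru. They are Barbasch's relevant types, whose multiplicities in spherical representations are studied in \cite{Ba}. We keep track only of the unipotent class of a type, never of its local system. This is why no comparison of enhanced parameterizations is needed (for that problem, see \cite{AMS}).

Section \ref{S:art} contains the main new step, the multiplicativity of $\w$ under endoscopic transfer. Fourier inversion and positivity then give Theorem \ref{T3}, and a count gives Theorem \ref{T4}. These arguments replace both the Green function algorithms and the intersection theory of Arthur packets used in \cite{GO}. The role of sign changes in Theorem \ref{T4} is familiar from M{\oe}glin's construction \cite{Mo,Xu2}. The use of the endoscopic group attached to $s_\psi$ to treat a whole packet also appears in \cite{AC}.

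Section \ref{S:weak} computes Gelfand--Kirillov dimensions from parahoric restrictions. This is the strategy of \cite{Wa} for anti-tempered representations of $\SO_{2n+1}$, and of \cite{CMO2} for real infinitesimal characters. We need it for all unipotent representations, so we include a proof.

\section{Background}

\subsection{Compact subgroups}

Groups of small rank, including the trivial group and $\SO_2=\GL_1$, are allowed in inductive arguments. Let $W_n$ be the group of signed permutations. The double cosets in $G^+$ of an Iwahori subgroup $\mathcal{B}<G$ are indexed by $\widetilde W_n=W_n\ltimes\Z^n$. This is a Coxeter group of type $\widetilde C_n$ on generators $s_0,\dots,s_n$, with $W_n=\langle s_1,\dots,s_n\rangle$ and $\mathfrak{S}_n=\langle s_1,\dots,s_{n-1}\rangle$. We have \cite{IM}
\[
K_i=G\cap \mathcal{B}\langle s_j:j\neq i\rangle \mathcal{B},\qquad \Gamma=\mathcal{B}\mathfrak{S}_n\mathcal{B}.
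\]
In particular, $\w$ vanishes on representations with no Iwahori-fixed vector.

For a representation $\tau$ of $\GL_k(F)$, put $\w(\tau)=\sum_{j=0}^k\dim\tau^{P_j}$, where $P_j$ is the standard parahoric subgroup of type $(j,k-j)$. An unramified character has $\w=k+1$. An unramified twist of the Steinberg representation has $\w=2,1,0$ for $k=1$, $k=2$, $k\geq3$ respectively.

\begin{lemma}\label{L:ind}
Parabolic induction satisfies $\w(\tau\rtimes\pi)=\w(\tau)\w(\pi)$.
\end{lemma}

\begin{proof}
Let $P<G^+$ be the parabolic subgroup, and let $K$ be $K_i$ in the symplectic case and $\Gamma$ otherwise. Then $P\backslash G^+/K$ is the set of $\mathfrak{S}_k\times W_{n-k}$-orbits on $W_n/(W_i\times W_{n-i})$, respectively on $W_n/\mathfrak{S}_n$.

In the first case, an orbit is given by the number $j$ of the first $k$ letters that belong to the factor $W_i$. The image of $P\cap gKg^{-1}$ in the Levi subgroup is then conjugate to $P_j\times K_{i-j}$. In the second case, an orbit is given by the number $j$ of positive signs among the first $k$ letters, and the image is conjugate to $P_j\times\Gamma$. Now apply Mackey's formula and sum.
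\end{proof}

\subsection{Partitions}

Write $S_k(\lambda)=\lambda_1+\dots+\lambda_k$, so that $C_k(\lambda)=S_k(\lambda^t)$. For partitions of equal size, $\mu\leq\lambda$ means that $C_k(\mu)\geq C_k(\lambda)$ for all $k$. A \emph{corner} of $\lambda$ is an index $k$ with $k=0$ or $\lambda_k>\lambda_{k+1}$. The function $k\mapsto S_k(\lambda)$ is concave, affine between corners, and constant after the last one. So it lies below a non-decreasing concave function as soon as it does so at the corners. Let $\bar k\in\{0,1\}$ be the parity of $k$.

Write $\gamma\in\alpha\cdot\beta$ if the Littlewood--Richardson coefficient $c^\gamma_{\alpha\beta}$ is non-zero. This holds for $\gamma=\alpha\cup\beta$ and for $\gamma=\alpha+\beta$, and it implies $\alpha\cup\beta\leq\gamma\leq\alpha+\beta$. Hence it implies
\begin{equation}\label{E:LR}
C_i(\gamma)\leq C_i(\alpha)+C_i(\beta),\qquad C_i(\alpha)+C_j(\beta)\leq C_{i+j}(\gamma).
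\end{equation}

Put $e=1$ for $G=\SO_{2n+1}(F)$ and $e=0$ otherwise. Let $\mu$ be a partition of type $G^\vee$. The usual description of duality by transposition and collapse says that $d(\mu)$ is the largest partition $\omega$ of type $G$ such that
\begin{equation}\label{E:d}
S_k(\omega)\leq C_k(\mu)+e\quad\text{for all }k.
\end{equation}

\subsection{Representation theory}

We use the following results of Arthur and M{\oe}glin, which are treated for all three families in \cite{Xu1,Xu2}.

\smallskip\noindent
\textbf{(A1)} \cite{Ar,Mo,Xu2} The packet $\Pi_\psi$ is multiplicity free, contains $\Pi_{\phi_\psi}$, and lies in $\Irr_{\chi_\psi}(G)$. We have $\Pi_{\psi^t}=(\Pi_\psi)^t$. Infinitesimal characters are compatible with parabolic induction.

Call $z[a,b]$ \emph{good} if $z=\pm1$ and $a+b-1$ is good. Write a unipotent $\psi$ as $\psi_1+\psi_0+\psi_1^\vee$, where $\psi_0$ is the sum of its good summands. Let $\tau_{\psi_1}$ be the product of Speh representations attached to $\psi_1$. The representations $\tau_{\psi_1}\rtimes\pi_0$, for $\pi_0\in\Pi_{\psi_0}$, are irreducible, and they make up $\Pi_\psi$.

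\smallskip\noindent
\textbf{(A2)} \cite[\S2.2]{Ar} Put $s_\psi=\psi(1,1,-1)$ and $\Theta_\psi=\sum_{\pi\in\Pi_\psi}\langle s_\psi,\pi\rangle\pi$. For an $L$-parameter $\phi$, let $\Theta_\phi$ be the sum of the standard modules of the members of $\Pi_\phi$. These virtual characters are stable. They are determined by their transfers to twisted $\GL_N$, which are the Whittaker-normalized twisted characters of $\tau_\psi$ and of the standard module of $\phi$. Consequently
\begin{equation}\label{E:exp}
\Theta_\psi=\Theta_{\phi_\psi}+\sum_{\phi'}n_{\phi'}\Theta_{\phi'},
\end{equation}
where each $\phi'\neq\phi_\psi$ arises from $\phi_\psi$ by repeatedly replacing two linked segments with their union and intersection. In particular $\lambda(\phi')>\lambda(\phi_\psi)$.

Call an orthogonal decomposition $\psi=\psi_1+\psi_2$ \emph{split} if both summands have trivial determinant and at most one has odd dimension. The associated endoscopic group is then a product of two groups in our families. Denote endoscopic transfer by $*$, and let $s$ be the involution that defines the decomposition. Then
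\[
\Theta_{\psi_1}*\Theta_{\psi_2}=\sum_{\pi\in\Pi_\psi}\langle ss_\psi,\pi\rangle\pi.
\]
The analogous identity, without $s_\psi$, holds for $L$-parameters and standard modules. For unipotent $\psi$, separating the summands with $b$ odd from those with $b$ even is a split decomposition $\psi=\psi'+\psi''$, and
\begin{equation}\label{E:sum}
\sum_{\pi\in\Pi_\psi}\pi=\Theta_{\psi'}*\Theta_{\psi''}.
\end{equation}

Let $D$ be the Aubert involution of the Grothendieck group, with the sign that fixes principal series. It preserves the span of the $\Theta_\phi$ with $\phi$ unipotent. The operation $*$ commutes with parabolic induction and with $D$ (\cite{Hi}, \cite[Appendix A]{Xu2}).

\smallskip\noindent
\textbf{(A3)} Let $\phi$ be tempered and unipotent. If $G^\vee$ is orthogonal, conjugation by a similitude whose multiplier is a uniformizer takes $\pi(\phi,\epsilon^+,\epsilon^-)$ to $\pi(\phi,\epsilon^+,-\epsilon^-)$ \cite[Theorem 3.3]{Ka}.

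Suppose that $\phi$ is discrete. In each list $a^\pm$, repeatedly delete two neighbours with equal signs. If good integers are even, also allow the deletion of a last entry with sign $1$. The number of entries that finally remain is the number of summands in the parameter of the partial cuspidal support \cite{MT,Xu1}. In particular, if at least two remain, then $\pi(\phi,\epsilon)$ has no Iwahori-fixed vector.

\smallskip\noindent
\textbf{(A4)} For a move $(z,c)$, let $\ord_{z,c}(\pi)$ be the largest $k$ such that a Jacquet module of $\pi^+$ has a constituent $(z|\cdot|^{c/2})^{\otimes k}\otimes\pi'$. If $\pi\in\Pi_\psi$, then $\ord_{z,c}(\pi)$ is at most the number of summands $z[a,b]$ of $\psi$ with $a-b=c$ \cite[Proposition 8.3]{Xu2}.

Suppose that $(z,c)$ is available for $\phi$, and let $m$ be the multiplicity of $z[c+1]$ in $\phi$. Then $\ord_{z,c}(\pi(\phi,\epsilon))$ is $m-1$ if $\epsilon$ jumps at $(z,c)$, and $m$ otherwise (\cite[\S4]{At}, \cite[Appendix C]{AGIKMS}).

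\section{Reduction to Springer theory}\label{S:spr}

In this section, either $p$ is large, or $p$ is arbitrary and only the Iwahori block is considered.

\subsection{Columns in the generalized Springer correspondence}

Irreducible representations of $W_r$ are labelled by bipartitions $(\alpha,\beta)$. The trivial one is $((r),\emptyset)$, and $(\alpha,\beta)\otimes\sgn=(\beta^t,\alpha^t)$.

Fix $m\in\frac12\Z$. Arrange the numbers $\alpha_a+m+2-2a$ and $\beta_b-m+2-2b$, for $a,b\geq1$, in a sequence $x_1\geq x_2\geq\cdots$. The ascents of the sequence $(2x_l+2l-3)_{l\geq1}$ are disjoint pairs $(c-1,c+1)$. We \emph{straighten} the sequence by replacing each of them with $(c,c)$. The result is a partition $\mu_m(\alpha,\beta)$ of $2r+\lfloor m^2\rfloor$. It is the class attached to $(\alpha,\beta)$ by the generalized Springer correspondence \cite[\S\S12--13]{Lu1}, \cite{Sl}, and is orthogonal for $m\in\Z$ and symplectic otherwise. Straightening lowers no partial sum, and changes none at a corner of the result.

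For $i,j\geq0$, put
\[
f_m(i,j)=2C_i(\alpha)+2C_j(\beta)-m(i-j)-\tfrac14(i-j)^2.
\]

\begin{lemma}\label{L:col}
We have $C_k(\mu_m(\alpha,\beta))=\max_{i+j=k}f_m(i,j)\pm\bar k/4$, with the plus sign if and only if $m\in\Z$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_m(\alpha,\beta)$. We have $|\mu|-C_k(\mu)=\max_l(S_l(\mu)-kl)$, and the maximum is attained at a corner. So it can be computed before straightening. This gives $|\mu|-C_k(\mu)=\max_{a,b\geq0}h(a,b)$, where
\[
h(a,b)=2S_a(\alpha)+2S_b(\beta)+2m(a-b)-(a-b)^2-k(a+b).
\]
For $i+j=k$ and $y_i=m+(i-j)/2$, rewrite this as
\begin{align*}
h(a,b)&=2(S_a(\alpha)-ia)+2(S_b(\beta)-jb)+2y_i(a-b)-(a-b)^2\\
&\leq 2(|\alpha|-C_i(\alpha))+2(|\beta|-C_j(\beta))+\lfloor y_i^2\rfloor .
\end{align*}
Equality holds when $\alpha^t_{i+1}\leq a\leq\alpha^t_i$, $\beta^t_{j+1}\leq b\leq\beta^t_j$ and $|a-b-y_i|\leq\frac12$, where $\alpha^t_0=\beta^t_0=\infty$.

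These conditions can be met for some $i$. The first two allow $a-b$ to be any integer in $[L_{i+1},L_i]$, where $L_i=\alpha^t_i-\beta^t_{k-i+1}$, so that $L_0=\infty$ and $L_{k+1}=-\infty$. Take the largest $i\leq k$ with $y_i\leq L_i+\frac12$. Since $y_{i+1}=y_i+1$, we have $y_i>L_{i+1}-\frac12$. So the third condition can be met too.

It follows that
\[
C_k(\mu)=\max_{i+j=k}\bigl(2C_i(\alpha)+2C_j(\beta)+\lfloor m^2\rfloor-\lfloor y_i^2\rfloor\bigr),
\]
which is the stated formula.
\end{proof}

\subsection{Hecke algebras}

We recall three standard facts. The passage from $G$ to $G^+$ is by Clifford theory.

\smallskip\noindent
\textbf{(H1)} \cite{Lu4,LS} The representations with unipotent $L$-parameter are Lusztig's unipotent representations. The stabilizer in $G^+$ of a vertex lattice has reductive quotient $\mathsf G_1\times\mathsf G_2$, of the form $\Sp\times\Sp$, $\SO_{\rm odd}\times\mathrm{O}_{\rm even}$ or $\mathrm{O}_{\rm even}\times\mathrm{O}_{\rm even}$. A unipotent block is attached to a pair of cuspidal unipotent representations of such factors. Their symbols have defects $\kappa_1,\kappa_2\geq0$, and $\kappa_i$ is even exactly for even orthogonal factors.

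A representation $\pi$ in the block gives, through $\pi^+$, a module $X$ over the Hecke algebra of some $\widetilde W_r$ with parameters $q^{\kappa_2},q,\dots,q,q^{\kappa_1}$. This construction respects induction, Jacquet modules and temperedness. The parahoric restrictions of $\pi$ are given by the restrictions of $X$ to the subalgebras of the maximal finite parabolic subgroups $W_{r_1}\times W_{r_2}$. Here $W_{r_1}$ lies at the end of the diagram with parameter $q^{\kappa_1}$.

Put $m^\pm=(\kappa_1\pm\kappa_2)/2$. The supercuspidal representation of a classical group that underlies the block has partition $\mu_{m^+}(\emptyset,\emptyset)\cup\mu_{m^-}(\emptyset,\emptyset)$. For the Iwahori block, $r=n$, and $(\kappa_1,\kappa_2)$ is $(1,1)$, $(1,0)$, $(0,0)$ in the three cases.

\smallskip\noindent
\textbf{(H2)} \cite{Lu2,BM1,So} Suppose that $X$ has a generalized central character with unitary part $x\in(S^1)^r$. Lusztig's reduction gives a module $\overline X$ over a graded Hecke algebra whose Weyl group is the stabilizer $W_x$. As $q\to1$, the module $X$ deforms to $\ind_{W_x\ltimes\Z^r}^{\widetilde W_r}(\overline X\otimes x)$. On finite parabolic subalgebras this is Tits deformation.

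Let $r^-$ be the number of coordinates of $x$ equal to $-1$, put $r^+=r-r^-$, and set
\[
\Sigma(\pi)=\ind_{W_x}^{W_{r^+}\times W_{r^-}}\overline X .
\]
This is compatible with parabolic induction, and $\Sigma(\pi^t)=\Sigma(\pi)\otimes\sgn$. If $x\in\{\pm1\}^r$, the graded algebra is the tensor product of the algebras of type $B_{r^\pm}$ with parameter ratios $m^\pm$.

\smallskip\noindent
\textbf{(H3)} \cite{Lu5} Let $Y$ be a tempered simple module with real central character for the graded algebra of type $B_r$ and ratio $m$. It is attached to a partition $\mu$. The exponents $\frac{\mu_l-1}2,\dots,\frac{1-\mu_l}2$ of $\mu$ consist of the coordinates of the central character, their negatives, and the exponents of $\mu_m(\emptyset,\emptyset)$. Every constituent $(\alpha,\beta)$ of $Y|_{W_r}\otimes\sgn$ satisfies $\mu_m(\alpha,\beta)\geq\mu$, and equality holds for at least one.

\smallskip
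In (H2), we may move the coordinates of $x$ other than $\pm1$ continuously to $1$. This does not change restrictions to finite subgroups, so Mackey's formula computes the parahoric restrictions from $\Sigma(\pi)$. To state the result, say that $\sigma=(\alpha^+,\beta^+)\boxtimes(\alpha^-,\beta^-)$ \emph{produces} $(\xi_1,\zeta_1)\boxtimes(\xi_2,\zeta_2)$ if there are partitions $\alpha_i^\pm,\beta_i^\pm$ with
\begin{equation}\label{E:prod}
\begin{gathered}
\alpha^\pm\in\alpha_1^\pm\cdot\alpha_2^\pm,\qquad \beta^\pm\in\beta_1^\pm\cdot\beta_2^\pm,\\
\xi_1\in\alpha_1^+\cdot\alpha_1^-,\quad \zeta_1\in\beta_1^+\cdot\beta_1^-,\quad
\xi_2\in\alpha_2^+\cdot\beta_2^-,\quad \zeta_2\in\beta_2^+\cdot\alpha_2^-.
\end{gathered}
\end{equation}
The constituents of the parahoric restrictions of $\pi$ are exactly those produced by the constituents of $\Sigma(\pi)$. The exchange of $\alpha_2^-$ and $\beta_2^-$ occurs because a sign change in $W_{r_2}$ involves a unit translation, which acts by $-1$ on the $r^-$ coordinates.

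\subsection{Types and monodromy}

Put $\mu(\sigma)=\mu_{m^+}(\alpha^+,\beta^+)\cup\mu_{m^-}(\alpha^-,\beta^-)$.

\begin{lemma}\label{L:types}
Let $\pi$ be irreducible and unipotent. Every constituent $\sigma$ of $\Sigma(\pi^t)$ satisfies $\mu(\sigma)\geq\lambda(\pi)$, and equality holds for at least one. Every constituent $\pi'$ of the standard module of $\pi$ satisfies $\lambda(\pi')\geq\lambda(\pi)$.
\end{lemma}

\begin{proof}
The partition of a tempered parameter is determined by the real exponents of its infinitesimal character. So (H1) and (H3) give the first assertion when $\pi$ is tempered and $x\in\{\pm1\}^r$.

In general, the standard module is $M=\tau\rtimes\pi_0$, where $\tau$ is a product of twisted Steinberg representations and $\pi_0$ is tempered with only good summands. Remove the real exponents of the twists, and move their unitary parts other than $\pm1$ to $1$, in the coordinates of (H2). We obtain a tempered representation $M'$ with $\Sigma(M')=\Sigma(M)$. All constituents of $M'$ have partition $\lambda(\pi)$. Hence all $\sigma$ in $\Sigma(M)\otimes\sgn$ satisfy $\mu(\sigma)\geq\lambda(\pi)$, and some $\sigma_0$ gives equality. This proves the inequality for every $\pi$.

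Let $\pi'$ be a constituent of $M$ other than its Langlands quotient. Its Langlands exponent has strictly smaller norm than that of $\pi$ \cite[XI.2.13]{BW}. For a parameter $\sum_i z_iq^{y_i}[c_i]$ with $|z_i|=1$, the sum of the squares of the exponents of the infinitesimal character is
\[
\sum_ic_iy_i^2+\tfrac1{12}\sum_i(c_i^3-c_i).
\]
Therefore $\sum_l\lambda_l(\pi')^3>\sum_l\lambda_l(\pi)^3$, which excludes $\lambda(\pi')\leq\lambda(\pi)$. By the inequality for $\pi'$, the type $\sigma_0$ does not occur in $\Sigma(\pi'^t)$. So it occurs in $\Sigma(\pi^t)$.

Finally, for any constituent $\pi'$, we now know that $\lambda(\pi')=\mu(\sigma)$ for some $\sigma$ in $\Sigma(M)\otimes\sgn$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{P:sq}
Let $\pi$ be irreducible, and let $p$ be arbitrary.
\begin{enumerate}
\item If $\w(\pi)\neq0$, then all parts of $\lambda(\pi)$ are at most $2$.
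\item Suppose that $G$ is orthogonal and that $\chi_\pi$ is unramified with no positive Frobenius eigenvalue. Then $\w(\pi)=\sum_i\dim\pi^{K_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\pi$ lies in the Iwahori block.

(1) If $G$ is symplectic, some $\sigma$ in $\Sigma(\pi)$ produces the trivial representation. By \eqref{E:prod}, $\beta^+$ is empty, $\alpha^+$ has at most two rows, and $\alpha^-,\beta^-$ have at most one row each. If $G$ is orthogonal, some $\ind^{W_n}\sigma$ has an $\mathfrak{S}_n$-fixed vector. Since
\begin{equation}\label{E:Sn}
\ind_{\mathfrak{S}_n}^{W_n}1=\bigoplus_{i=0}^n((n-i),(i)),
\end{equation}
all four partitions of $\sigma$ then have at most one row.

Apply Lemma \ref{L:col} with $k=2$ to the two factors of $\sigma\otimes\sgn$. Use $(i,j)=(0,2)$ when $m=1$, and $(i,j)=(1,1)$ when $m\in\{0,\frac12\}$. In each case $f_m(i,j)=2r^\pm+\lfloor m^2\rfloor$. So $\mu(\sigma\otimes\sgn)$ has at most two columns. By Lemma \ref{L:types}, so does $\lambda(\pi)$.

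(2) No coordinate of $x$ equals $1$, so we may move all coordinates to $-1$. We obtain a representation of $W_n$, extended to $\widetilde W_n$ with the unit translations acting by $-1$. Then $\dim\pi^{K_i}$ is the multiplicity of $((n-i),(i))$ in it. Now use \eqref{E:Sn}.
\end{proof}

\section{Arthur theory}\label{S:art}

Here $p$ is arbitrary. Extend $\w$ linearly to virtual characters and put $\w^t=\w\circ D$. Then $\w^t(\pi)=\w(\pi^t)$ for irreducible $\pi$, because $D\pi=\pi^t$ in the Iwahori block.

\subsection{Fixed vectors and endoscopic transfer}

\begin{proposition}\label{P:mult}
\begin{enumerate}
\item Let $\phi$ be a unipotent $L$-parameter. If $\lambda(\phi)$ has a part larger than $2$, then $\w(\Theta_\phi)=0$. If $\lambda(\phi)=(2^k,1^{N-2k})$, then $\w(\Theta_\phi)=2^{n-k}$.
\item Let $\Theta_1,\Theta_2$ be combinations of such stable characters on the two factors of a split endoscopic group. Then
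\[
\w(\Theta_1*\Theta_2)=\w(\Theta_1)\w(\Theta_2),\qquad \w^t(\Theta_1*\Theta_2)=\w^t(\Theta_1)\w^t(\Theta_2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $\lambda(\phi)$ has a part larger than $2$, then $\w$ vanishes on every standard module with parameter $\phi$. This follows from Lemma \ref{L:ind} and Proposition \ref{P:sq}(1). Assume from now on that all parts are at most $2$.

We claim that if a standard module with parameter $\phi$ has $\w\neq0$, then its character is trivial on every $s$ that defines a split decomposition.

Suppose that $G^\vee$ is orthogonal. The good summands are then copies of $1[1]$ and $(-1)[1]$. An even-dimensional orthogonal summand of $\phi$ with trivial determinant contains an even number of each. So $s$ is trivial in the component group.

Suppose that $G=\SO_{2n+1}(F)$. By Lemma \ref{L:ind}, we may assume that $\phi$ is a sum of copies of $1[2]$ and $(-1)[2]$. The space $\pi^\Gamma$ is isomorphic to the space of $\GL_n(\mathfrak{O}_F)$-fixed vectors in the Siegel Jacquet module. The minimal Jacquet module of a spherical representation of $\GL_n(F)$ contains a character whose real exponents are in increasing order. Here these exponents are $\pm\frac12$, and Casselman's criterion forces them all to be $+\frac12$. So $\ord_{z,1}(\pi)$ is the full multiplicity of $z[2]$ for both $z$. By (A4), $\epsilon$ is trivial. This proves the claim.

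For (1), Lemma \ref{L:ind} reduces us to discrete $\phi$. Then either $n=0$, or $G$ is odd orthogonal and $\phi\subseteq 1[2]+(-1)[2]$. In the latter case only the trivial $\epsilon$ contributes. By (A4) and square-integrability, its Jacquet module contains the character with all exponents $+\frac12$. The multiplicity is one because this character is regular. So $\w(\Theta_\phi)=1$, as required.

For (2), take $\Theta_i=\Theta_{\phi_i}$. The claim gives $\w(\Theta_{\phi_1}*\Theta_{\phi_2})=\w(\Theta_{\phi_1+\phi_2})$, and the formula in (1) is multiplicative. The identity for $\w^t$ follows because $D$ commutes with transfer.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

For a set $I$ of indices, write $\epsilon_I=\prod_{i\in I}\epsilon_i$, and let $a_I$ be the corresponding sublist of $a$.

\begin{lemma}\label{L:four}
We have $\sum_\epsilon\epsilon_I\,u(a,\epsilon)=v(a_I)v(a_{I^c})$, with one exception: the sum is zero if the $a_i$ are odd, $\ell$ is even and $|I|$ is odd.
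\end{lemma}

\begin{proof}
Suppose first that the $a_i$ are even or that $\ell$ is even, so that the free indices are the even ones. Use the $t_i$ as coordinates. Then $\epsilon_I=\prod_it_i^{n_i}$, where $n_i=|I\cap\{1,\dots,i\}|$. In particular, the condition $\prod\epsilon_i=1$ follows from the other conditions for being canonical. The sum is therefore a product over even $i\leq\ell$. Its factor is $a_i+1$ if $n_i$ is even, and $a_{i+1}+1$ if $n_i$ is odd.

For even $i<\ell$, exactly one of $i$ and $i+1$ has an even position within its own set, $I$ or $I^c$. It is $i$ if $n_i$ is even, and $i+1$ otherwise. For $i=\ell$ the same rule applies, except that when $n_\ell$ is odd the factor is $a_{\ell+1}+1$. That number is $1$ for even entries and $0$ for odd entries. This proves the lemma in this case.

If $\ell$ and the $a_i$ are odd, prepend a large odd entry $a_0$ to get a list $a'$. Then $u(a,\epsilon)=u(a',(1,\epsilon))$, and $u(a',\cdot)$ is invariant under a change of all signs. So our sum is half the sum for $a'$ and for whichever of $I$, $I\cup\{0\}$ has even size. Prepending $a_0$ to a list of odd length doubles $v$, and the formula follows.
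\end{proof}

\subsubsection{Anti-tempered representations}

By (A1) and Lemma \ref{L:ind}, we may assume that all summands of $\phi$ are good. Let $\mathcal I$ index them. Define two non-negative functions on $\{\pm1\}^{\mathcal I}$ by
\[
U(\epsilon)=u(a^+,\epsilon^+)u(a^-,\epsilon^-),\qquad
V(\epsilon)=\begin{cases}o_\phi^{-1}\w(\delta(\phi,\epsilon))&\epsilon\text{ admissible},\\0&\text{otherwise}.\end{cases}
\]
Both are supported on the subgroup $H=\{\epsilon:\epsilon_{\mathcal I}=1\}$. We prove that $U=V$ by induction on $N$, for all three families at once. Write $\widehat V(I)=\sum_\epsilon\epsilon_IV(\epsilon)$, and define $\widehat U$ likewise.

Let $\emptyset\neq I\neq\mathcal I$. If $\phi=\phi_I+\phi_{I^c}$ is split, then (A2) and Proposition \ref{P:mult} give
\begin{equation}\label{E:V}
\widehat V(I)=\w^t(\Theta_{\phi_I})\,\w^t(\Theta_{\phi_{I^c}}).
\end{equation}
This equals $\widehat U(I)$, by induction and Lemma \ref{L:four}.

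If the decomposition is not split, then $G^\vee$ is orthogonal and $\widehat U(I)=0$. There are two possibilities. If $I$ contains an odd number of entries of $a^-$, then $\widehat V(I)=0$ by (A3). Indeed, similitudes preserve $\w$, since they permute the classes of the $K_i$ and preserve the $G^+$-class of $\Gamma$. Otherwise $G$ is even orthogonal and $|I|$ is odd, and $\widehat V(I)=0$ because $V(-\epsilon)=V(\epsilon)$.

So $V-U$ is constant on $H$. In the following cases, $U$ and $V$ have a common zero in $H$, and hence are equal.
\begin{itemize}
\item Both lists are non-empty. Take $\epsilon$ with $\prod\epsilon^+_i=\prod\epsilon^-_i=-1$.
\item Only one list is non-empty, and it has at least three entries. Take $\epsilon=(-1,1,-1,1,1,\dots,1)$.
\end{itemize}
In both cases $U(\epsilon)=0$. If $\phi$ is discrete, at least two entries survive the deletions in (A3), so $V(\epsilon)=0$. If $\phi$ is not discrete, then $|\mathcal I|\geq3$, and we take instead an $\epsilon\in H$ with opposite signs on two equal neighbours. Both functions vanish there.

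It remains to treat a single list with at most two entries. Here it suffices to show that $\w^t(\Theta_\phi)=v(\phi)$. After twisting, we may assume that the list is $a^+$. Write $x_a$ or $x_{a,b}$ for $\w^t(\Theta_\phi)$, where $a\geq b$.

With at most one entry, $\delta$ is the trivial representation. So $x_a=(a+1)/2$ for odd $a$, and $x_a=1$ for even $a$, as required. With two entries we need $x_{a,b}=b+1$. For $a=b$ this is Lemma \ref{L:ind}.

Let $a>b$ be even, and put $A=\frac{a-1}2$, $B=\frac{b-1}2$. Write $\Delta[x,y]$ for the Steinberg representation with exponents $x,x+1,\dots,y$. The two members of $\Pi_\phi$ are of segment type. By \cite{MaT}, their Siegel Jacquet modules are
\[
\sum_{i=-B-1}^{\pm\frac12-1}\Delta[-i,B]\times\Delta[i+1,A].
\]
Now $\w^t(\pi)$ is the multiplicity of the sign character of the Hecke algebra of $\mathfrak{S}_n$ in the Iwahori-fixed vectors of this Jacquet module. Each term contributes $1$. There are $2B+2=b+1$ terms in total.

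For odd entries we use positivity. Let $a\geq b\geq c$ be odd, and consider the parameter $1[a]+1[b]+1[c]$ of a symplectic group. Here $V(-1,1,-1)=0$, by (A3) or by inadmissibility. Equation \eqref{E:V} does not depend on the induction, and it gives
\[
x_c\,x_{a,b}-x_b\,x_{a,c}=\widehat V(\{3\})-\widehat V(\{2\})=2V(-1,-1,1)\geq0 .
\]
So $x_{a,b}/x_b$ is non-decreasing in $b$ for $1\leq b\leq a$. At $b=a$ it equals $2$. At $b=1$ it also equals $2$, which is the value of $\w$ on the trivial representation of $\SO_{a+1}(F)$. Hence $x_{a,b}=2x_b=b+1$. This proves part (1).

\subsubsection{General packets}

If $\psi$ is not unipotent, then no member of $\Pi_\psi$ has an Iwahori-fixed vector. Otherwise, \eqref{E:sum} and Proposition \ref{P:mult} give
\[
\sum_{\pi\in\Pi_\psi}\w(\pi)=\w(\Theta_{\psi'})\,\w(\Theta_{\psi''}).
\]
If some summand has $a\geq3$, then one factor vanishes, by \eqref{E:exp} and Proposition \ref{P:mult}(1).

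Suppose that $a\leq2$ throughout. We have $\w(\tau_{z[1,b]})=b+1$. We also have $\w(\tau_{z[2,b]})=1$, since every standard module in the expansion of $\tau_{z[2,b]}$, other than the leading one, involves a segment of length at least $3$. So (A1) reduces us to the case where all summands are good.

Then one of $\psi',\psi''$ is $(\phi^\flat)^t$, and the other consists of the summands with $a=2$. The first contributes $v(\phi^\flat)$, by part (1) and Lemma \ref{L:four}. For the second, only the leading term of \eqref{E:exp} contributes, and it contributes $1$. \qed

\subsection{Proof of Theorem \ref{T4}}

For an available $J$, let $T_J(\phi)$ be the sum of the members $\pi(\phi,\epsilon)$ of $\Pi_\phi$ for which $\epsilon$ jumps at no move of $J$. The next lemma is a form of the basic embedding property of \cite{MT}.

\begin{lemma}\label{L:T}
The difference $\Theta_{\phi_J}-T_J(\phi)$ is a non-negative combination of irreducible representations.
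\end{lemma}

\begin{proof}
Choose $j=(z,c)\in J$. Write $\phi=\phi'+z[c-1]+z[c+1]$, and put $\psi=\phi'+z[c,2]$. Let $\Delta$ be the Steinberg representation of $\GL_c(F)$ twisted by $z|\cdot|^{1/2}$.

The representation $\Delta\times\Delta^\vee$ has two constituents, both unitary. Unitary induction is irreducible for general linear groups. So the standard $\GL_N$-module of $\phi_\psi$ has exactly two constituents: its Langlands quotient $\tau_\psi$ and its generic submodule $\tau_\phi$. Both inherit the Whittaker normalization. Thus
\[
\Delta\rtimes\Theta_{\phi'}=\Theta_\psi+\Theta_\phi .
\]
This holds for any tempered $\phi'$.

Let $\mathcal S\cong\{\pm1\}^J$ act by a sign on the pair of summands of each move. Every $s\in\mathcal S$ defines split decompositions of $\phi'$, $\psi$ and $\phi$. Apply the identity above on the endoscopic factor that contains the summands of $j$, transfer it to $G$, and average over $\mathcal S$. Since $s_\psi\in\mathcal S$, we get
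\[
\Delta\rtimes T_{J\setminus\{j\}}(\phi')=\sum_{\pi\in\Pi_\psi,\ \langle\mathcal S,\pi\rangle=1}\pi\ +\ T_J(\phi).
\]
The lemma follows by induction on $|J|$.
\end{proof}

For an available move $(z,c)$, let $i(z,c)$ be the number of entries of $a^z$ larger than $c$. With $i=i(z,c)$, we have $a^z_i=c+1$ and $a^z_{i+1}=c-1$, and a jump at $(z,c)$ means that $t_i=-1$. The parts of $\lambda^z$ that are not good come in pairs. So $C_c(\lambda^z)$ has the parity of $i$ if good integers are even, and the parity of $\ell-i$ if they are odd. Hence
\begin{equation}\label{E:free}
i(z,c)\text{ is free}\iff C_c(\lambda^z)\text{ is even}.
\end{equation}

\smallskip\noindent
$(1)\Rightarrow(2)$. Let $\delta(\phi,\epsilon)\in\Pi_\psi$ be nearly spherical. By Theorem \ref{T3}(2), all summands of $\psi$ have $a\leq2$. Those with $a=2$ are good. Otherwise, by (A1), the tempered representation $\pi(\phi,\epsilon)\in\Pi_{\psi^t}$ would be fully induced from a non-tempered unitary representation, contrary to Casselman's criterion.

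Let $n_{a,b}$ be the multiplicity of $z[a,b]$ in $\psi$, and suppose that $n_{2,c}\geq1$. Restricting $\psi$ to the diagonal $\SL_2$ gives $\phi$. So $(z,c)$ is available, and the multiplicity of $z[c+1]$ in $\phi$ is $m=n_{1,c+1}+n_{2,c}+n_{2,c+2}$. Applying (A4) to $\psi^t$ gives
\[
\ord_{z,c}(\pi(\phi,\epsilon))\leq n_{1,c+1}+n_{2,c+2}=m-n_{2,c}.
\]
By the second part of (A4), $n_{2,c}=1$ and $\epsilon$ jumps at $(z,c)$. Since $\epsilon^z$ is canonical, $i(z,c)$ is free. By \eqref{E:free}, $\psi=\psi_J$ with $J\in\J^s$. We have also shown that $\epsilon$ jumps at every move of $J$.

\smallskip\noindent
$(2)\Rightarrow(3)$. Let $J\in\J^s$. In Theorem \ref{T3}(1), the factor at the free index $i(z,c)$ is $1$ if there is a jump and $c+1$ if there is not. The $t_i$ at free indices vary independently. The one exception is that, for an odd number of odd entries, $t_\ell$ is determined by the others, and it does not affect $u$. Also $v(\phi)=v(\phi^J)\prod_J(c+2)$. Summing over the remaining signs gives
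\begin{equation}\label{E:count}
\w^t(T_J(\phi))=v(\phi^J)\prod_{(z,c)\in J}(c+1),\qquad
\sum_{\substack{\delta=\delta(\phi,\epsilon)\\ \epsilon\text{ jumps at all of }J}}\w(\delta)=v(\phi^J).
\end{equation}
By Lemma \ref{L:ind}, the first number equals $\w^t(\Theta_{\phi_J})$. By Lemma \ref{L:T}, $\w^t$ therefore vanishes on every non-tempered constituent of $\Theta_{\phi_J}$. The same holds for each subset of $J$.

The only linked segments in $\phi_J$ are the pairs $zq^{\pm1/2}[c]$ that belong to a single move. Replacing such a pair by its union and intersection removes that move from $J$. So \eqref{E:exp} and \eqref{E:sum} show, for any available $J$, that
\begin{equation}\label{E:const}
\text{every member of }\Pi_{\psi_J^t}\text{ is a constituent of }\Theta_{\phi_{J'}}\text{ for some }J'\subseteq J.
\end{equation}
Hence all nearly spherical members of $\Pi_{\psi_J}$ are anti-tempered. By Theorem \ref{T3}(2), their values of $\w$ add up to $v(\phi^J)>0$. This proves (3).

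\smallskip
The implication $(3)\Rightarrow(1)$ is clear. Finally, the nearly spherical members of $\Pi_{\psi_J}$ are among the terms of the second sum in \eqref{E:count}, and they have the same total. Since the packet is multiplicity free, every non-zero term occurs. \qed

\section{Weak Arthur packets}\label{S:weak}

\subsection{Wavefront sets}\label{S:wf}

Consider a factor $\mathsf G_h$, $h=1,2$, as in (H1), and its unipotent representation with defect $\kappa_h$ and bipartition $(\xi_h,\zeta_h)$. Its Kawanaka wavefront set is the special class attached to the family of its Alvis--Curtis dual \cite[\S11]{Lu3}. In terms of symbols \cite[Chapter 13]{Ca}, the partition $\omega_h$ of this class is found as follows.

Arrange the numbers $(\xi_h^t)_i-i-\kappa_h/2$ and $(\zeta_h^t)_j-j+\kappa_h/2$, for $i,j\geq1$, in a sequence $y_1\geq y_2\geq\cdots$. These are the shifted entries of the dual symbol. Put $\eta_h=1$ if $\mathsf G_h$ is odd orthogonal, and $\eta_h=-1$ otherwise. Then $\omega_h$ is the straightening of the sequence $2y_l+l+\frac12(1-(-1)^l\eta_h)$. Taking partial sums gives
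\begin{equation}\label{E:fin}
S_k(\omega_h)\geq\max_{i+j=k}g_h(i,j),\quad\text{with equality at the corners of }\omega_h,
\end{equation}
where
\[
g_h(i,j)=2C_i(\xi_h)+2C_j(\zeta_h)-\kappa_h(i-j)-\tfrac12(i-j)^2+\tfrac12\eta_h\,\overline{i+j}.
\]

For large $p$, the geometric wavefront set of a depth zero representation consists of the maximal orbits among the lifts of the Kawanaka wavefront sets of its parahoric restrictions (\cite{BM2}, \cite[Theorem 0.1]{Ok}). In our case the lift of $(\omega_1,\omega_2)$ has Jordan type $\omega_1\cup\omega_2$.

Call an integer \emph{$k$-proper} if it is even and $G$ is symplectic, or if it has the parity of $k$ and $G$ is orthogonal. The number $g_h(i,j)$ is $(i+j)$-proper. If $k$ is a corner of a partition $\omega$ of type $G$, then $S_k(\omega)$ is $k$-proper. Let $B_k(\mu)$ be the $k$-proper element of $\{C_k(\mu)+e-1,\ C_k(\mu)+e\}$.

\begin{proposition}\label{P:wf}
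Let $\mu=\mu(\sigma)$. Every representation produced by $\sigma$ satisfies $\omega_1\cup\omega_2\leq d(\mu)$, and equality holds for at least one. Moreover,
\begin{equation}\label{E:B}
B_k(\mu)\leq S_k(d(\mu))\leq B_k(\mu)+1\quad\text{for all }k.
\end{equation}
\end{proposition}

\begin{proof}
Let $k_h=i_h+j_h$ and $k=k_1+k_2$. By \eqref{E:prod}, \eqref{E:LR} and Lemma \ref{L:col},
\begin{equation}\label{E:key}
\begin{aligned}
g_1(i_1,j_1)+g_2(i_2,j_2)&\leq f_{m^+}(i_1+i_2,\,j_1+j_2)+f_{m^-}(i_1+j_2,\,j_1+i_2)+\tfrac12(\eta_1\bar k_1-\bar k_2)\\
&\leq C_k(\mu)+\tfrac12\bigl(\eta_1(\bar k+\bar k_1)-\bar k_2\bigr).
\end{aligned}
\end{equation}
In the first line, the linear and quadratic terms on the two sides agree exactly. Since $\eta_1=2e-1$, the last term of the second line is $e-1$ or $e$.

Put $\omega=\omega_1\cup\omega_2$. Any corner $k$ of $\omega$ is a sum of corners $k_h$ of the $\omega_h$, with $S_k(\omega)=S_{k_1}(\omega_1)+S_{k_2}(\omega_2)$. So \eqref{E:fin} and \eqref{E:key} give $S_k(\omega)\leq C_k(\mu)+e$ at the corners, and hence for all $k$. By \eqref{E:d}, $\omega\leq d(\mu)$.

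We now construct a case of equality. The function $f_m(i,j)-\frac14(i+j)^2$ is the sum of a concave function of $i$ and a concave function of $j$. The increments of both tend to $-\infty$. Merging these increments in decreasing order gives a lattice path from $(0,0)$ that meets every line $i+j=k$ at a maximum of $f_m$. Regard each step as selecting the next column, possibly empty, of $\alpha$ or of $\beta$.

Run the paths for $m^+$ and $m^-$ together. A step then has one of four kinds: it selects columns from $(\alpha^+,\alpha^-)$, $(\beta^+,\beta^-)$, $(\alpha^+,\beta^-)$ or $(\beta^+,\alpha^-)$. Let the columns selected in steps of these kinds form the pairs of partitions
\[
(\alpha_1^+,\alpha_1^-),\quad(\beta_1^+,\beta_1^-),\quad(\alpha_2^+,\beta_2^-),\quad(\beta_2^+,\alpha_2^-).
\]
Let $\xi_1,\zeta_1,\xi_2,\zeta_2$ be the unions of these four pairs. Then \eqref{E:prod} holds.

Given $k$, let $i_1,j_1,i_2,j_2$ count the steps of each kind among the first $k$. Both inequalities in \eqref{E:key} are then equalities. The left side is $k$-proper, so it equals $B_k(\mu)$. Hence $S_k(\omega)\geq B_k(\mu)$ for all $k$. At a corner $k$ of $d(\mu)$ we have $S_k(d(\mu))\leq B_k(\mu)$, by \eqref{E:d} and parity. Therefore $d(\mu)\leq\omega$, and so $d(\mu)=\omega$. This also gives the first inequality in \eqref{E:B}. The second follows from \eqref{E:d}.
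\end{proof}

Combining this with Lemma \ref{L:types}, and using that $d$ reverses order, we obtain the following.

\begin{corollary}\label{C:gk}
For large $p$ and irreducible unipotent $\pi$, the number $\gkd(\pi)$ is half the dimension of a nilpotent orbit of Jordan type $d(\lambda(\pi^t))$.
\end{corollary}

We also recover the known description of the fibres of $d$ (see \cite{KP}), in the form
\begin{equation}\label{E:fib}
d(\mu)=d(\lambda)\iff\lfloor C_k(\mu)/2\rfloor=\lfloor C_k(\lambda)/2\rfloor\ \text{ for all }k.
\end{equation}
Indeed, every $\mu$ is of the form $\mu(\sigma)$, by the ordinary Springer correspondence. So \eqref{E:B} shows that $d(\mu)$ determines the $B_k(\mu)$. Conversely, $d(\mu)$ is the largest partition of type $G$ with $S_k\leq B_k(\mu)$ at its corners. If $k$ is not good, then $B_k(\mu)=2\lfloor C_k(\mu)/2\rfloor+e$. If $k$ is good, then $C_k(\mu)\equiv N\pmod 2$, so each of $B_k(\mu)$ and $\lfloor C_k(\mu)/2\rfloor$ determines $C_k(\mu)$. This proves \eqref{E:fib}, which is a statement about partitions and does not involve $p$.

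\subsection{Proof of Theorem \ref{T2}}

That the parameters in the next lemma are of Arthur type is due to Liu and Lo \cite{LL}. We need their explicit form.

\begin{lemma}\label{L:par}
Let $\phi'$ be an $L$-parameter with infinitesimal character $\chi$. Then $\lambda(\phi')\leq\lambda_\chi$. The equality $d(\lambda(\phi'))=d(\lambda_\chi)$ holds if and only if $\phi'=\phi_J$ for some $J\in\J^w$.
\end{lemma}

\begin{proof}
Write $\phi'=\sum_iz_iq^{y_i}[c_i]$ with $|z_i|=1$ and $y_i\in\frac12\Z$. Let $I_i$ be the real interval of length $c_i$ centred at $y_i$. For each $z$, the sum of the indicator functions of the $I_i$ with $z_i=z$ depends only on $\chi$, away from the endpoints. Comparison with $\phi$ shows that this sum is an even function, and that
\begin{equation}\label{E:int}
C_k(\lambda(\phi'))-C_k(\lambda_\chi)=\sum_i\Bigl(\min(c_i,k)-\mathrm{length}\bigl(I_i\cap[-\tfrac k2,\tfrac k2]\bigr)\Bigr).
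\end{equation}
All terms are non-negative, which proves the first assertion. The $i$-th term vanishes if $y_i=0$. It equals $\min(|y_i|,c_i)$ at $k=c_i$. If $|y_i|=\frac12$, it vanishes at all other $k$. So for $\phi'=\phi_J$, the difference \eqref{E:int} is the number of moves in $J$ with $c=k$. By \eqref{E:fib}, $d(\lambda(\phi_J))=d(\lambda_\chi)$ holds exactly when $J\in\J^w$.

Now assume only that $d(\lambda(\phi'))=d(\lambda_\chi)$. Then \eqref{E:int} is at most $1$ for all $k$. The non-tempered summands come in dual pairs. So these pairs have the form $zq^{1/2}[c]+z^{-1}q^{-1/2}[c]$, with distinct values of $c$. The odd parts of the indicator functions of $[\frac{1-c}2,\frac{1+c}2]$, for distinct $c$, are linearly independent. Evenness therefore forces $z=z^{-1}$. At $k=c$ the difference \eqref{E:int} is odd, so $c$ is not good. Hence $\phi'=\phi_J$ for an available $J$.
\end{proof}

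Corollary \ref{C:gk} and Lemma \ref{L:par} give
\[
\Pi^w_\chi=\{\pi\in\Irr_\chi(G):\ d(\lambda(\pi^t))=d(\lambda_\chi)\},
\]
together with the first decomposition in Theorem \ref{T2}. Since $\Pi_{\phi_J}\subseteq\Pi_{\psi_J^t}$, the weak packet lies in the union of the $\Pi_{\psi_J}$ with $J\in\J^w$.

Conversely, let $J\in\J^w$ and $\pi\in\Pi_{\psi_J}$. By \eqref{E:const} and Lemma \ref{L:types},
\begin{equation}\label{E:sand}
\lambda(\phi_J)\leq\lambda(\pi^t)\leq\lambda_\chi .
\end{equation}
Applying $d$ shows that $\pi\in\Pi^w_\chi$. Note that \eqref{E:sand} holds for every available $J$.

Finally, suppose that $\Pi_\psi\subseteq\Pi^w_\chi$. Then $\Pi_{\phi_{\psi^t}}\subseteq(\Pi^w_\chi)^t$, so $\phi_{\psi^t}=\phi_J$ for some $J\in\J^w$. Hence $\psi=\psi_J$. \qed

\subsection{Proof of Theorem \ref{T1}}

Let $f$ be the residue degree of $E/F$. Base change replaces each summand $z[a,b]$ by $z^f[a,b]$. By Theorem \ref{T4}, $\psi_E$ is nearly spherical exactly when the following holds: all summands have $a\leq2$, and the pairs $(z^f,c)$ coming from the summands $z[2,c]$ are distinct moves with $C_c(\lambda_E^{z^f})$ even.

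If $z\neq\pm1$ and $z^f=\pm1$, then $z[2,c]$ and its dual give the same pair. So the condition forces $z=\pm1$, and then $z^f=1$. The partition $\lambda_\chi$ is obtained from $\lambda_E^+$ by adding pairs of equal partitions $\lambda^z,\lambda^{1/z}$. Hence $C_c(\lambda_E^+)\equiv C_c(\lambda_\chi)\pmod 2$. Thus $\psi_E$ is nearly spherical if and only if $\psi=\psi_J$ with $J\in\J^w$. Parts (1) and (2) now follow from Theorem \ref{T2}.

By Theorems \ref{T2} and \ref{T4}, statement (1) holds over $F$ if and only if $\J^s=\J^w$. We have $C_c(\lambda_\chi)\equiv C_c(\lambda^+)+C_c(\lambda^-)\pmod2$. So the two families have the same singletons exactly when $C_c(\lambda^{-z})$ is even for every available $(z,c)$. Assume this. If $(1,c)$ and $(-1,c)$ are both available, they form a set in $\J^s\setminus\J^w$. If no such $c$ exists, the families agree. Hence $\J^s=\J^w$ if and only if $\chi$ is balanced.

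It remains to show that (2) fails over $F$ when $\J^s\neq\J^w$. If some $J\in\J^s$ is not in $\J^w$, then $\Pi_{\psi_J}\not\subseteq\Pi^w_\chi$. Otherwise there is an available move $(z,c)$ with $C_c(\lambda_\chi)$ even and $C_c(\lambda^z)$ odd. Then $C_c(\lambda^{-z})$ is odd too, so no set in $\J^s$ contains a move with this $c$. By \eqref{E:sand}, all members $\pi$ of nearly spherical packets satisfy $C_c(\lambda(\pi^t))=C_c(\lambda_\chi)$. The Aubert duals of the members of $\Pi_{\phi_{\{(z,c)\}}}$ lie in $\Pi^w_\chi$ and do not satisfy this equality. \qed

\subsection{Proof of Corollary \ref{C5}}

Put $\mu=\lambda(\phi_{\psi^t})$. Base change alters neither $\mu$ nor $\lambda_\chi$. Over $E$ the infinitesimal character is balanced, because $\lambda^-$ is empty. So Theorem \ref{T4} and Lemma \ref{L:par} show that $\mu\leq\lambda_\chi$, and that (1) is equivalent to $d(\mu)=d(\lambda_\chi)$.

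Condition (2) implies this equality, since $\Pi_{\phi_{\psi^t}}\subseteq\Pi_{\psi^t}$. The converse follows from the closure relation $\mu\leq\lambda(\pi^t)\leq\lambda_\chi$ for $\pi\in\Pi_\psi$, which is known for all $\psi$ and all $p$ (see \cite{LL,HLL}).

Finally, let $p>6n+3$. By \cite[Theorem 1.4]{AC}, the maximum of $\gkd$ on $\Pi_\psi$ is half the dimension of an orbit of type $d(\mu)$. We always have $d(\mu)\geq d(\lambda_\chi)$, and the anti-tempered parameter gives equality. So this maximum is minimal exactly when $d(\mu)=d(\lambda_\chi)$. \qed

\begin{thebibliography}{AGIKMS}

\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.
\bibitem[At]{At} H. Atobe, Jacquet modules and local Langlands correspondence, \emph{Invent. Math.} 219 (2020).
\bibitem[AC]{AC} H. Atobe and D. Ciubotaru, Endoscopic transfer and the wavefront upper bound conjecture, arXiv:2602.22504.
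\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, Local intertwining relations and co-tempered $A$-packets of classical groups, arXiv:2410.13504.
\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui and M. Solleveld, Affine Hecke algebras for classical $p$-adic groups, arXiv:2211.08196.
\bibitem[Ba]{Ba} D. Barbasch, The unitary spherical spectrum for split classical groups, \emph{J. Inst. Math. Jussieu} 9 (2010).
\bibitem[BM1]{BM1} D. Barbasch and A. Moy, Reduction to real infinitesimal character in affine Hecke algebras, \emph{J. Amer. Math. Soc.} 6 (1993).
\bibitem[BM2]{BM2} D. Barbasch and A. Moy, Local character expansions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1997).
\bibitem[BV]{BV} D. Barbasch and D. Vogan, Unipotent representations of complex semisimple groups, \emph{Ann. of Math.} 121 (1985).
\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
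\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[CMO1]{CMO1} D. Ciubotaru, L. Mason-Brown and E. Okada, Some unipotent Arthur packets for reductive $p$-adic groups, arXiv:2210.00251.
\bibitem[CMO2]{CMO2} D. Ciubotaru, L. Mason-Brown and E. Okada, Wavefront sets of unipotent representations of reductive $p$-adic groups II, arXiv:2303.10713.
\bibitem[GO]{GO} M. Gurevich and E. Okada, Ramification of weak Arthur packets for $p$-adic groups, arXiv:2404.03485.
\bibitem[HLL]{HLL} A. Hazeltine, B. Liu and C.-H. Lo, The intersection of local Arthur packets for even orthogonal groups and applications, arXiv:2609.27261.
\bibitem[Hi]{Hi} K. Hiraga, On functoriality of Zelevinski involutions, \emph{Compos. Math.} 140 (2004).
\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups, \emph{Publ. Math. IH\'ES} 25 (1965).
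\bibitem[Ka]{Ka} T. Kaletha, Genericity and contragredience in the local Langlands correspondence, \emph{Algebra Number Theory} 7 (2013).
\bibitem[KP]{KP} H. Kraft and C. Procesi, A special decomposition of the nilpotent cone of a classical Lie algebra, \emph{Ast\'erisque} 173--174 (1989).
\bibitem[LL]{LL} B. Liu and C.-H. Lo, On the weak local Arthur packets conjecture for split classical groups, arXiv:2308.09648.
\bibitem[LS]{LS} J. Lust and S. Stevens, On depth zero $L$-packets for classical groups, \emph{Proc. Lond. Math. Soc.} 121 (2020).
\bibitem[Lu1]{Lu1} G. Lusztig, Intersection cohomology complexes on a reductive group, \emph{Invent. Math.} 75 (1984).
\bibitem[Lu2]{Lu2} G. Lusztig, Affine Hecke algebras and their graded version, \emph{J. Amer. Math. Soc.} 2 (1989).
\bibitem[Lu3]{Lu3} G. Lusztig, A unipotent support for irreducible representations, \emph{Adv. Math.} 94 (1992).
\bibitem[Lu4]{Lu4} G. Lusztig, Classification of unipotent representations of simple $p$-adic groups, \emph{Int. Math. Res. Not.} (1995).
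\bibitem[Lu5]{Lu5} G. Lusztig, Cuspidal local systems and graded Hecke algebras I, \emph{Publ. Math. IH\'ES} 67 (1988); III, \emph{Represent. Theory} 6 (2002).
\bibitem[MaT]{MaT} I. Mati\'c and M. Tadi\'c, On Jacquet modules of representations of segment type, \emph{Manuscripta Math.} 147 (2015).
\bibitem[Mo]{Mo} C. M{\oe}glin, Multiplicit\'e 1 dans les paquets d'Arthur aux places $p$-adiques, in \emph{On certain $L$-functions}, Clay Math. Proc. 13, 2011.
\bibitem[MT]{MT} C. M{\oe}glin and M. Tadi\'c, Construction of discrete series for classical $p$-adic groups, \emph{J. Amer. Math. Soc.} 15 (2002).
\bibitem[Ok]{Ok} E. Okada, The wavefront set over a maximal unramified field extension, arXiv:2107.10591.
\bibitem[Sl]{Sl} K. Slooten, Generalized Springer correspondence and Green functions for type B/C graded Hecke algebras, \emph{Adv. Math.} 203 (2006).
\bibitem[So]{So} M. Solleveld, On the classification of irreducible representations of affine Hecke algebras with unequal parameters, \emph{Represent. Theory} 16 (2012).
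\bibitem[Wa]{Wa} J.-L. Waldspurger, Repr\'esentations de r\'eduction unipotente pour $\SO(2n+1)$, III: exemples de fronts d'onde, \emph{Algebra Number Theory} 12 (2018).
\bibitem[Xu1]{Xu1} B. Xu, On the cuspidal support of discrete series for $p$-adic quasisplit $\Sp(N)$ and $\SO(N)$, \emph{Manuscripta Math.} 154 (2017).
\bibitem[Xu2]{Xu2} B. Xu, On M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $\Sp(N)$ and $\SO(N)$, \emph{Canad. J. Math.} 69 (2017).

\end{thebibliography}

\end{document}
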